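\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{explanation}[theorem]{Explanation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gs}{\mathfrak s}
\newcommand{\ff}{\mathbf f}
\newcommand{\rest}{{\restriction}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cf}{\operatorname{cf}}
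\newcommand{\lh}{\operatorname{lg}}
\newcommand{\stage}[1]{\medskip\noindent\underline{#1}:}

\begin{document}

\title{Fully saturated MAD families and powers of Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $3\le n\le\omega$, is there a compact space whose powers below $n$ are
Fr\'echet while its $n$-th power is not? Examples have been known under
Martin's Axiom. We construct them for all $n$, and realize every possible
pattern of Fr\'echet and non-Fr\'echet countable products, in each of the
following cases:
\begin{enumerate}
\item[$(a)$] $\gs\le\gb$ or $\gs<\aleph_\omega$, in particular
$2^{\aleph_0}<\aleph_\omega$;
\item[$(b)$] $\aleph_1<\gb$ and $\gs\le\aleph_{\omega_1}$;
\item[$(c)$] no inner model has a measurable cardinal.
\end{enumerate}
Thus a negative answer cannot be shown consistent without large cardinals.
Whether ZFC alone suffices is left open.
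\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A space is \emph{Fr\'echet} if every point in the closure of a set is the limit
of a sequence from that set. This paper is about the following question.

\begin{problem}\label{prob}
Let $3\le n\le\omega$. Does ZFC give a compact Hausdorff space $X$, or at least
a countable regular one, such that $X^k$ is Fr\'echet for $1\le k<n$ but $X^n$
is not?
\end{problem}

For $n=2$ Simon \cite{Si} found a compact example in ZFC, by cutting a suitable
MAD family in two. The case $n=\omega$ goes back to Galvin, and Gruenhage
\cite{Gr78} gave a countable example under Martin's Axiom. Tamano \cite{Ta}
obtained compact examples, again under Martin's Axiom. See \cite{Gr06} for a
survey. As far as we know, all earlier examples for $n\ge3$ rely on CH or on a
form of Martin's Axiom. Cutting a MAD family into more pieces is not enough,
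because a subset of $X^2$ can match the pieces against each other through
arbitrary maps.

Our tool is the method of Shelah \cite{Sh} for building a saturated
(completely separable) MAD family. He attaches the members of the family to
nodes of a tree governed by a splitting family. Then only the members met along
one branch obstruct the next step, and some branch is always unused. When the
branches are long, he controls the obstruction by guessing countable sets of
levels and using an unbounded family of functions. The latter device comes from
\cite{BV}, \cite{BDS}. The method was developed further in \cite{RS} and
\cite{MRS}, and we use the equality $\gs_{\omega,\omega}=\gs$ from \cite{MRS}.

What we add is a form of saturation which treats countably many maps at once
(Definition \ref{frame}), and a way of running the tree argument for it. The
argument is reduced to finding one splitting set that is decided by all the
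members of the family that matter. The outcome is this.

\begin{conclusion}\label{main}
Assume that one of the following holds: $\gs\le\gb$; $\gs<\aleph_\omega$;
$\aleph_1<\gb$ and $\gs\le\aleph_{\omega_1}$; there is no inner model with a
measurable cardinal.

\noindent
1) For every $2\le n\le\omega$ there is a separable scattered compact Hausdorff
space $X$ such that $X^k$ is Fr\'echet for $1\le k<n$ and $X^n$ is not. The same
holds for a countable subspace of $X$ with one non-isolated point.

\noindent
2) Let $\cH$ be a family of countable subsets of $\gc$ which contains the
singletons and is closed under subsets. There are separable scattered compact
Hausdorff spaces $K_\xi$ $(\xi<\gc)$ such that for every non-empty countable
$w\subseteq\gc$:
\begin{enumerate}
\item[$(a)$] if $w\in\cH$ then $\prod_{\xi\in w}(K_\xi)^\omega$ is Fr\'echet;
\item[$(b)$] if $w\notin\cH$ then $\prod_{\xi\in w}K_\xi$ is not Fr\'echet.
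\end{enumerate}
\end{conclusion}

Martin's Axiom implies $\gs\le\gb$, so part 1) includes the earlier examples.
We stress that it falls short of a ZFC answer to Problem \ref{prob}. The
remaining case requires large cardinals and is described in \S4.

\begin{definition}\label{ad}
1) An \emph{AD family} is a family, possibly finite, of infinite subsets of
$\omega$ with pairwise finite intersections. It is \emph{MAD} if it is infinite
and maximal.

\noindent
2) The \emph{Franklin space} $K(\cB)=\omega\cup\cB\cup\{\infty\}$ of an AD
family $\cB$ is the one-point compactification of the following space. Points of
$\omega$ are isolated, and the basic neighbourhoods of $a\in\cB$ are the sets
$\{a\}\cup(a\setminus F)$ with $F$ finite. We use the same notation over any
countably infinite set in place of $\omega$.
\end{definition}

The space $K(\cB)$ is compact Hausdorff, separable, scattered and countably
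tight, and it is first countable except at $\infty$. An infinite
$x\subseteq\omega$ converges to $\infty$ iff $x\cap a$ is finite for all
$a\in\cB$.

\begin{definition}\label{frame}
1) A \emph{frame} is a pair $\ff=(\langle f_i:i\in J\rangle,\cN)$, where
$\emptyset\ne J\subseteq\omega$, $f_i:\omega\to\omega$, and $\cN$ is a countably
generated ideal on $\omega$ containing $f_i^{-1}(F)$ for all $i\in J$ and all
finite $F$. There are $\gc$ frames.

\noindent
2) For an AD family $\cB$, let $I_\ff(\cB)$ be the ideal generated by $\cN$ and
the sets $f_i^{-1}(a)$ for $i\in J$, $a\in\cB$. The frame is \emph{proper over}
$\cB$ if $\omega\notin I_\ff(\cB)$.

\noindent
3) A \emph{thread} of $\ff$ is an infinite $y\subseteq\omega$ having finite
intersection with every member of $\cN$. Each $f_i$ is finite-to-one on a
thread.

\noindent
4) A \emph{solution} of $\ff$ in $\cA$ is a sequence $\langle a_i:i\in J\rangle$
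of members of $\cA$ such that some thread $y$ satisfies
$y\subseteq^*f_i^{-1}(a_i)$ for all $i\in J$.

\noindent
5) A MAD family $\cA$ is \emph{fully saturated} if every frame proper over $\cA$
has $\gc$ solutions in $\cA$ with pairwise disjoint ranges.
\end{definition}

\begin{notation}
1) For $C\subseteq\omega$ put $C^1=C$ and $C^0=\omega\setminus C$. An infinite
set $x$ \emph{decides} $C$ if $x\subseteq^*C^e$ for some $e<2$.

\noindent
2) $\lh(\eta)$ is the length of a sequence $\eta$, and
$\eta\trianglelefteq\nu$ means that $\eta$ is an initial segment of $\nu$,
possibly $\nu$ itself.

\noindent
3) For $\gb$ and $\gs$ see \cite{Bl}. We use that $\gb$ is regular and
uncountable and that $\cf(\gs)>\aleph_0$. Also, given fewer than $\gs$ sets,
every infinite set has an infinite subset deciding all of them.

\noindent
4) When a frame $\ff$ and an AD family $\cA$ are fixed, we write $I(\cB)$ for
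$I_\ff(\cB)$, and the \emph{trace} of a thread $y$ is
\[
\tr(y)=\{a\in\cA: y\cap f_i^{-1}(a)\text{ is infinite for some }i\in J\}.
\]
\end{notation}

\begin{observation}\label{threads}
Fix a frame $\ff$ and AD families $\cB\subseteq\cA$.

\noindent
1) Every thread contains a thread with countable trace.

\noindent
2) If $\tr(y)\cap\cB=\emptyset$, then $y\cap Y$ is finite for all $Y\in I(\cB)$.

\noindent
3) Suppose that the threads $y_k$ $(k<\omega)$ have pairwise disjoint traces and
$Y\cap y_k$ is infinite for infinitely many $k$. Then $Y\notin I(\cA)$.

\noindent
4) If $|\cB|<\gb$ and $Y\notin I(\cB)$, then $Y$ contains a thread whose trace
is countable and disjoint from $\cB$.
\end{observation}

\begin{proof}
1) Shrink the thread once for each $i\in J$, so that it lies in one set
$f_i^{-1}(a)$ or is almost disjoint from all of them. Then take a
pseudo-intersection. Each $i$ contributes at most one member to its trace.

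2) is immediate from the definitions.

3) Otherwise $Y\in I(\cB')$ for a finite $\cB'\subseteq\cA$. Only finitely many
of the traces meet $\cB'$, which contradicts 2).

4) If $\cB$ is countable then $I(\cB)$ is countably generated. So $Y$ has an
infinite subset almost disjoint from all members of $I(\cB)$, and we apply 1).

In general, use the countable case repeatedly to choose threads
$y_k\subseteq Y$ such that the sets $\tr(y_k)\cap\cB$ are countable and pairwise
disjoint. For $a\in\cB$ and $i\in J$, the set $y_k\cap f_i^{-1}(a)$ is finite
for all $k$ but at most one. As $|\cB|<\gb$, there is $g:\omega\to\omega$ such
that for all such $a,i$ this set lies below $g(k)$ for all large $k$. Let
$N_0\subseteq N_1\subseteq\dots$ generate $\cN$, and choose increasing
$p_k\in y_k\setminus N_k$ with $p_k\ge g(k)$. Then $\{p_k:k<\omega\}$ is a
thread whose trace misses $\cB$. Now apply 1).
\end{proof}

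\section{The simple case: $\gs\le\gb$}

\begin{theorem}\label{simple}
If $\gs\le\gb$, there is a fully saturated MAD family.
\end{theorem}

\begin{proof}
The inequality $\gs\le\gb$ is used only at the end of Stage F.

\stage{Stage A} By the theorem $\gs_{\omega,\omega}=\gs$ of \cite{MRS}, there
are $S_\xi\subseteq\omega$ $(\xi<\gs)$ with the following property. For every
sequence $\langle x_k:k<\omega\rangle$ of infinite sets there is $\xi$ such
that, for each $e<2$, the set $x_k\cap S_\xi^e$ is infinite for infinitely many
$k$. In particular the $S_\xi$ form a splitting family.

\stage{Stage B} An \emph{approximation} is a family
$t=\langle a^t_\eta:\eta\in T_t\rangle$ of infinite subsets of $\omega$, where
$T_t\subseteq{}^{<\gs}2$ and $|T_t|<\gc$, such that
\begin{enumerate}
\item[$(a)$] $a^t_\eta\cap a^t_\nu$ is finite for $\eta\ne\nu$;
\item[$(b)$] $a^t_\eta\subseteq^*S_\xi^{\eta(\xi)}$ for all $\xi<\lh(\eta)$.
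\end{enumerate}
Let $\cA_t=\{a^t_\eta:\eta\in T_t\}$. Put $a^t_\eta=\emptyset$ for
$\eta\notin T_t$, and for any $\eta\in{}^{<\gs}2$ and $\xi<\lh(\eta)$ put
\[
D^t(\eta,\xi)=S_\xi^{\eta(\xi)}\setminus a^t_{\eta\rest\xi}.
\]
\begin{enumerate}
\item[$\boxplus_1$] If $\gamma\le\lh(\rho)$, $\nu\in T_t$ and
$\rho\rest\gamma\not\trianglelefteq\nu$, then $a^t_\nu\cap D^t(\rho,\xi)$ is
finite for some $\xi<\gamma$.
\end{enumerate}
Indeed, for some $\xi<\gamma$ either $\nu=\rho\rest\xi$, or $\nu(\xi)$ is
defined and differs from $\rho(\xi)$.

Write $t\le t'$ if $t'$ extends $t$ and no member of $T_{t'}\setminus T_t$ is an
initial segment of a member of $T_t$. This is a partial order, and
\begin{enumerate}
\item[$\boxplus_2$] if $t\le t'$ and $\eta\in T_t$, then
$D^{t'}(\eta,\xi)=D^t(\eta,\xi)$ for all $\xi<\lh(\eta)$.
\end{enumerate}
The union of an increasing chain is an approximation above all its terms,
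provided that it has size less than $\gc$.

\stage{Stage C} We show how to add one set.
\begin{enumerate}
\item[$\boxplus_3$] Let $x$ be infinite and almost disjoint from every member of
$\cA_t$. Then there is $t'\ge t$ with exactly one new node, whose set $a$
satisfies $a\subseteq x$ and $|x\setminus a|=\aleph_0$.
\end{enumerate}
Put $x_{\langle\rangle}=x$. Given $x_\sigma$ for $\sigma\in{}^{<\omega}2$,
choose $\xi_\sigma$ such that both sets
$x_{\sigma^\frown e}=x_\sigma\cap S^e_{\xi_\sigma}$ are infinite. Let
$\gamma<\gs$ exceed all $\xi_\sigma$. For $r\in{}^\omega2$ choose an infinite
$x_r\subseteq x_{r\rest1}$ which is almost contained in each $x_{r\rest k}$ and
decides each $S_\xi$ with $\xi<\gamma$. Define $\eta_r\in{}^\gamma2$ by
$x_r\subseteq^*S_\xi^{\eta_r(\xi)}$.

The $\eta_r$ are distinct and $|T_t|<\gc$. So some $\eta_r$ is not an initial
segment of any member of $T_t$. Attach $a=x_r$ to this node.

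\stage{Stage D} The main step is the following statement, proved in Stage F.
\begin{enumerate}
\item[$\boxplus_4$] Let $\ff$ be proper over $\cA_t$ and let $f$ be one of its
maps. There are $C\subseteq\omega$ and $\cB\subseteq\cA_t$ with $|\cB|<\gb$ such
that
\begin{enumerate}
\item[$(\alpha)$] $f^{-1}(C^e)\notin I_\ff(\cA_t)$ for $e=0,1$;
\item[$(\beta)$] every $a\in\cA_t$ decides $C$ or satisfies
$f^{-1}(a)\in I_\ff(\cB)$.
\end{enumerate}
\end{enumerate}
An \emph{enlargement} of a frame is a frame with the same maps and a larger or
equal ideal. The union of an increasing $\omega$-chain of enlargements, each
proper over $\cA_t$, is a frame proper over $\cA_t$. We deduce two consequences
of $\boxplus_4$.
\begin{enumerate}
\item[$\boxplus_5$] For $\ff$ and $f$ as in $\boxplus_4$, there are an
enlargement $\ff'$ proper over $\cA_t$ and $\cB\subseteq\cA_t$ with $|\cB|<\gb$
such that $f^{-1}(a)\in I_{\ff'}(\cB)$ for \emph{all} $a\in\cA_t$.
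\end{enumerate}
Put $\ff_{\langle\rangle}=\ff$. Given $\ff_\sigma$, let $C_\sigma,\cB_\sigma$ be
as in $\boxplus_4$. Form $\ff_{\sigma^\frown e}$ by adding
$f^{-1}(C_\sigma^{1-e})$ to the ideal. It is proper over $\cA_t$ by $(\alpha)$.

For each $a\in\cA_t$ there is at most one $r\in{}^\omega2$ such that
$a\subseteq^*C_{r\rest k}^{r(k)}$ for all $k$. Since $|\cA_t|<\gc$, we can fix
$r$ for which no $a\in\cA_t$ has this property. Let $\ff'$ be the union of the
$\ff_{r\rest k}$ and let $\cB=\bigcup_k\cB_{r\rest k}$, so $|\cB|<\gb$. Given
$a\in\cA_t$, take $k$ with $a\not\subseteq^*C_{r\rest k}^{r(k)}$. If $a$ decides
$C_{r\rest k}$, then $f^{-1}(a)$ belongs to the ideal of $\ff_{r\rest(k+1)}$.
Otherwise $f^{-1}(a)\in I_{\ff'}(\cB)$ by $(\beta)$.

\begin{enumerate}
\item[$\boxplus_6$] Every frame $\ff$ proper over $\cA_t$ has a thread $y$ such
that each $f_i[y]$ is almost disjoint from every member of $\cA_t$.
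\end{enumerate}
Apply $\boxplus_5$ to the maps $f_i$ in turn and take unions. We get an
enlargement $\ff'$ proper over $\cA_t$, and $\cB\subseteq\cA_t$ with
$|\cB|<\gb$, such that $f_i^{-1}(a)\in I_{\ff'}(\cB)$ for all $i\in J$ and
$a\in\cA_t$. By \ref{threads}(4), $\ff'$ has a thread $y$ whose trace misses
$\cB$. It is also a thread of $\ff$, and by \ref{threads}(2) every
$y\cap f_i^{-1}(a)$ is finite.

\stage{Stage E} List the frames as $\langle\ff_\alpha:\alpha<\gc\rangle$, each
occurring $\gc$ times. We choose increasing approximations $t_\alpha$ with
$|T_{t_\alpha}|\le|\alpha|+\aleph_0$, starting with the empty one and taking
unions at limits. If $\ff_\alpha$ is not proper over $\cA_{t_\alpha}$, let
$t_{\alpha+1}=t_\alpha$.

Otherwise take $y$ from $\boxplus_6$ and go through $i\in J$ in increasing
order. If $f_i[y]$ has infinite intersection with a set already added at this
stage, call that set $a_i$. If not, $f_i[y]$ is almost disjoint from all the
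sets chosen so far, and we add a set $a_i\subseteq f_i[y]$ by $\boxplus_3$. In
both cases replace $y$ by $y\cap f_i^{-1}(a_i)$. Let $t_{\alpha+1}$ be the
resulting approximation. A pseudo-intersection of the successive sets $y$ shows
that $\langle a_i:i\in J\rangle$ is a solution of $\ff_\alpha$. It consists of
sets added at stage $\alpha$.

Let $\cA=\bigcup_\alpha\cA_{t_\alpha}$. A frame proper over $\cA$ is proper over
every $\cA_{t_\alpha}$, so it receives $\gc$ solutions with disjoint ranges.

Suppose that an infinite $x$ is almost disjoint from all members of $\cA$.
Consider the frame whose only map is the identity and whose ideal is generated
by $\omega\setminus x$ and the finite sets. It is proper over $\cA$ but has no
solution, a contradiction. So $\cA$ is maximal. If $\cA$ were finite, the set
$x\setminus a$ from the last use of $\boxplus_3$ would contradict maximality.
Hence $\cA$ is a fully saturated MAD family.

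\stage{Stage F} We prove $\boxplus_4$. Write $\cA=\cA_t$ and $a_\nu=a^t_\nu$.

By \ref{threads}(4) there are threads $y_k$ $(k<\omega)$ with pairwise disjoint
countable traces. Apply Stage A to the infinite sets $f[y_k]$. By
\ref{threads}(3) there is $\xi<\gs$ such that $f^{-1}(S^e_\xi)\notin I(\cA)$ for
both $e<2$. Let $\delta$ be the least such $\xi$. For $\xi<\delta$ let
$\rho(\xi)$ be the unique $e$ with $f^{-1}(S_\xi^e)\notin I(\cA)$. Then
$\rho\in{}^\delta2$ and
\[
R_\xi:=\omega\setminus f^{-1}(D^t(\rho,\xi))\in I(\cA)\qquad(\xi<\delta).
\]
If $a_\nu\cap D^t(\rho,\xi)$ is finite, then $f^{-1}(a_\nu)\setminus R_\xi$
belongs to $\cN$. So $\boxplus_1$ gives:
\begin{enumerate}
\item[$\boxplus_7$] if $\gamma\le\delta$, $\cB\subseteq\cA$ and
$R_\xi\in I(\cB)$ for all $\xi<\gamma$, then $f^{-1}(a_\nu)\in I(\cB)$ for every
$\nu\in T_t$ with $\rho\rest\gamma\not\trianglelefteq\nu$.
\end{enumerate}

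\stage{Case 1} There is $\cB\subseteq\cA$ with $|\cB|<\gb$ such that
$R_\xi\in I(\cB)$ for all $\xi<\delta$.

Add $a_\rho$ to $\cB$ if $\rho\in T_t$, and let $C=S_\delta$. Clause $(\alpha)$
holds by the choice of $\delta$. If $\nu\in T_t$ properly extends $\rho$, then
$a_\nu$ decides $C$ by clause $(b)$ of Stage B. For all other $\nu\in T_t$ we
have $f^{-1}(a_\nu)\in I(\cB)$, by $\boxplus_7$ or because $\nu=\rho$. This is
$(\beta)$.

Finally, each $R_\xi$ needs only finitely many members of $\cA$, and
$\delta<\gs\le\gb$. So Case 1 always holds.
\end{proof}

\section{The other case: $\gb<\gs$}

\begin{theorem}\label{other}
If $\gb<\gs$ and the principle $\mathrm G$ below holds, there is a fully
saturated MAD family.
\end{theorem}

\begin{definition}\label{guess}
$\mathrm G$ asserts that there is a $\subseteq$-increasing sequence
$\langle\cP_\gamma:\gamma<\gs\rangle$ such that
\begin{enumerate}
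\item[$(a)$] $\cP_\gamma\subseteq[\gamma]^{\aleph_0}$ and $|\cP_\gamma|<\gs$;
\item[$(b)$] if $W$ is a bounded subset of $\gs$ of order type $\gb$, there are
$\gamma<\sup W$ and $u\in\cP_\gamma$ with $u\cap W$ infinite.
\end{enumerate}
\end{definition}

\begin{explanation}
$\mathrm G$ is a variant of the principle Pr of \cite[\S2]{Sh}. When $\gb<\gs$,
Case 1 of Stage F can fail, and then new obstructions appear at $\gb$ levels of
the branch $\rho$. We guess infinitely many of these levels before $\gb$
obstructions have accumulated, and build the set $C$ from the guess. All members
placed higher on the branch will have decided $C$ in advance.
\end{explanation}

Fix a $<^*$-increasing unbounded sequence $\langle g_\beta:\beta<\gb\rangle$ in
${}^\omega\omega$. For a decreasing sequence
$\bar E=\langle E_k:k<\omega\rangle$ of subsets of $\omega$, let
\[
Z_\beta(\bar E)=\bigcup_{k<\omega}\bigl(E_k\cap[0,g_\beta(k))\bigr).
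\]
Then $Z_\beta(\bar E)\subseteq^*E_k$ for all $k$, and
$Z_\beta(\bar E)\subseteq^*Z_{\beta'}(\bar E)$ for $\beta<\beta'$. The next fact
adapts part of \cite[Observation 2.5]{Sh} to frames.

\begin{observation}\label{scale}
Let $f$ be one of the maps of a frame and let $\cA$ be an AD family. Suppose
that $f^{-1}(E_k)\notin I(\cA)$ for all $k$. Then
$f^{-1}(Z_\beta(\bar E))\notin I(\cA)$ for some $\beta<\gb$.
\end{observation}

\begin{proof}
Put $Y_\beta=f^{-1}(Z_\beta(\bar E))$.

Suppose first that no countable $\cB\subseteq\cA$ has $Y_\beta\in I(\cB)$ for
all $\beta$. By \ref{threads}(4) we can choose $\beta_k<\gb$ and threads
$y_k\subseteq Y_{\beta_k}$ with pairwise disjoint countable traces. Let
$\beta<\gb$ exceed all $\beta_k$. Since $f$ is finite-to-one on $y_k$, we have
$y_k\subseteq^*Y_\beta$. Hence $Y_\beta\notin I(\cA)$ by \ref{threads}(3).

It remains to rule out such a countable $\cB$. If it exists, let
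$Q_0\subseteq Q_1\subseteq\dots$ generate $I(\cB)$, and pick
$p_k\in f^{-1}(E_k)\setminus Q_k$. There is $\beta$ with $f(p_k)<g_\beta(k)$ for
infinitely many $k$. For these $k$ we have $p_k\in Y_\beta\setminus Q_k$. So
$Y_\beta\notin I(\cB)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
We follow the proof of Theorem \ref{simple} and give every change.

\stage{Stage A} Fix also $\langle\cP_\gamma:\gamma<\gs\rangle$ as in
\ref{guess}, and an enumeration $\langle\zeta(u,l):l<\omega\rangle$ of each
$u\in\bigcup_\gamma\cP_\gamma$.

\stage{Stage B} For $\eta\in{}^{<\gs}2$, $u\in\cP_{\lh(\eta)}$ and $\beta<\gb$,
let
\[
Z^t(\eta,u,\beta)=Z_\beta(\bar E),\quad\text{where }
E_k=\bigcap_{l\le k}D^t(\eta,\zeta(u,l)).
\]
If $u\in\cP_\gamma$ and $\gamma\le\lh(\eta)$, then
$Z^t(\eta,u,\beta)=Z^t(\eta\rest\gamma,u,\beta)$. Add to the definition of an
approximation the clause
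\begin{enumerate}
\item[$(c)$] for $\eta\in T_t$, the set $a^t_\eta$ decides $Z^t(\eta,u,\beta)$
for all $u\in\cP_{\lh(\eta)}$ and $\beta<\gb$.
\end{enumerate}
By $\boxplus_2$, the sets mentioned in $(c)$ for a node $\eta\in T_t$ do not
change when $t$ is extended. So unions of chains are handled as before.

\stage{Stage C} After choosing $r$, shrink $x_r$ so that it decides all the sets
$Z^t(\eta_r,u,\beta)$. This is possible as $|\cP_\gamma|\cdot\gb<\gs$. Adding
the node $\eta_r$ changes neither these sets nor those of the old nodes.

\stage{Stages D, E} No change.

\stage{Stage F} We keep $\delta$, $\rho$, $R_\xi$, $\boxplus_7$ and Case 1, and
treat the remaining possibility.

\stage{Case 2} Case 1 fails.

By recursion on $\varepsilon<\gb$ we choose $\xi_\varepsilon<\delta$, threads
$y_\varepsilon$, and an increasing continuous sequence of families
$\cB_\varepsilon\subseteq\cA$ with $\cB_0=\emptyset$ and
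$|\cB_\varepsilon|\le|\varepsilon|+\aleph_0<\gb$. Let $\xi_\varepsilon$ be the
least $\xi<\delta$ with $R_\xi\notin I(\cB_\varepsilon)$. By \ref{threads}(4),
choose a thread $y_\varepsilon\subseteq R_{\xi_\varepsilon}$ whose trace is
countable and misses $\cB_\varepsilon$. To form $\cB_{\varepsilon+1}$, add
$\tr(y_\varepsilon)$ and finitely many further members of $\cA$, so that
$R_{\xi_\varepsilon}\in I(\cB_{\varepsilon+1})$.

The $\xi_\varepsilon$ increase strictly, and the traces of the $y_\varepsilon$
are pairwise disjoint. So $W=\{\xi_\varepsilon:\varepsilon<\gb\}\subseteq\delta$
has order type $\gb$. By $\mathrm G$ there are $\gamma<\sup W$ and
$u\in\cP_\gamma$ with $u\cap W$ infinite. Let
$E_k=\bigcap_{l\le k}D^t(\rho,\zeta(u,l))$. The complement of $f^{-1}(E_k)$ is a
finite union of sets $R_\xi$, so $f^{-1}(E_k)\notin I(\cA)$. By Observation
\ref{scale} there is $\beta$ such that $C=Z^t(\rho,u,\beta)$ satisfies
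$f^{-1}(C)\notin I(\cA)$.

If $\xi_\varepsilon\in u$, then $C\subseteq^*D^t(\rho,\xi_\varepsilon)$, while
$f[y_\varepsilon]$ is disjoint from $D^t(\rho,\xi_\varepsilon)$. Hence
$y_\varepsilon\subseteq^*f^{-1}(C^0)$. There are infinitely many such
$\varepsilon$, so $f^{-1}(C^0)\notin I(\cA)$ by \ref{threads}(3). This proves
$(\alpha)$.

For $(\beta)$, choose $\varepsilon$ with $\xi_\varepsilon\ge\gamma$ and let
$\cB=\cB_\varepsilon$. By the minimality of $\xi_\varepsilon$, we have
$R_\xi\in I(\cB)$ for all $\xi<\gamma$. Let $\nu\in T_t$. If
$\rho\rest\gamma\not\trianglelefteq\nu$, then $f^{-1}(a_\nu)\in I(\cB)$ by
$\boxplus_7$. If $\rho\rest\gamma\trianglelefteq\nu$, then
$u\in\cP_{\lh(\nu)}$ and $C=Z^t(\nu,u,\beta)$, so $a_\nu$ decides $C$ by
clause $(c)$.
\end{proof}

\section{Products}

\begin{theorem}\label{products}
If there is a fully saturated MAD family, then parts 1) and 2) of Conclusion
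\ref{main} hold.
\end{theorem}

Fix such a family $\cA$. We use Malykhin's theorem that a product of countably
many countably tight compact Hausdorff spaces is countably tight; see
\cite[3.12.8]{En}. Hence, to show that such a product is Fr\'echet, it suffices
to prove the following. Whenever $z=\lim_{\cU}z^m$ for a sequence
$\langle z^m:m<\omega\rangle$ and a non-principal ultrafilter $\cU$, some
subsequence converges to $z$.

\begin{claim}\label{colour}
If $1\le|\cH|\le\gc$, there is a partition $\langle\cA_h:h\in\cH\rangle$ of
$\cA$ such that every frame proper over $\cA$ has a solution in each $\cA_h$.
\end{claim}

\begin{proof}
List the pairs $(\ff,h)$, with $\ff$ proper over $\cA$, in order type at most
$\gc$. At step $\alpha$, at most $|\alpha|+\aleph_0$ members have been assigned.
So one of the $\gc$ disjoint solutions of $\ff$ is untouched, and we put its
members into $\cA_h$. Members left over at the end are assigned arbitrarily.
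\end{proof}

Let $z=\lim_{\cU}z^m$ in a countable product $\prod_iX_i$, with $\cU$
non-principal. Call a coordinate $i$ \emph{tame} if there is a countable
$\cV_i\subseteq\cU$ such that $z^m_i\to z_i$ along every infinite
pseudo-intersection of $\cV_i$. For instance, $i$ is tame if $z_i$ has countable
character in a subspace which contains $z_i$ and $\cU$-almost all $z_i^m$.

\begin{claim}\label{conv}
Fix a partition as in \ref{colour} and $h\in\cH$. Suppose that for every
non-tame $i$, the point $z_i$ and $\cU$-almost all $z^m_i$ lie in a subspace of
$X_i$ of the form $K(\cB_i)$, with $\cB_i\subseteq\cA\setminus\cA_h$. Then a
subsequence of $\langle z^m:m<\omega\rangle$ converges to $z$.
\end{claim}

\begin{proof}
Let $J$ be the set of non-tame coordinates. If $J=\emptyset$, take a
pseudo-intersection of $\bigcup_i\cV_i$. So assume $J\neq\emptyset$.

Let $i\in J$. Then $z_i$ is the point $\infty$ of $K(\cB_i)$, since the other
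points have countable character. Countable subspaces of $\cB_i\cup\{\infty\}$
are first countable, so $U_i=\{m:z^m_i\in\omega\}\in\cU$. Put $f_i(m)=z^m_i$ for
$m\in U_i$, and $f_i(m)=0$ otherwise.

As $z_i=\infty$, we have $f_i^{-1}(x)\notin\cU$ whenever $x$ is finite or
$x\in\cB_i$. This also holds for $x\in\cA\setminus\cB_i$. Indeed, such an $x$
converges to $\infty$, so $f_i^{-1}(x)\in\cU$ would make $i$ tame.

Let $\cN$ be generated by the sets $\omega\setminus U_i$ and $f_i^{-1}(F)$ for
$i\in J$ and finite $F$, together with the complements of the members of $\cV_i$
for $i\notin J$. The frame $\ff=(\langle f_i:i\in J\rangle,\cN)$ satisfies
$I_\ff(\cA)\cap\cU=\emptyset$, so it is proper over $\cA$. Take a solution
$\langle a_i:i\in J\rangle$ in $\cA_h$, with a witnessing thread $y$.

The tame coordinates converge along $y$. For $i\in J$ we have
$y\subseteq^*U_i\cap f_i^{-1}(a_i)$, the map $f_i$ is finite-to-one on $y$, and
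$a_i$ converges to $\infty$ in $K(\cB_i)$. So $z^m\to z$ along $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
\emph{Part 2).} Here $|\cH|\le\gc$. Take a partition as in \ref{colour}, and put
\[
\cB_\xi=\bigcup\{\cA_h:h\in\cH,\ \xi\notin h\},\qquad K_\xi=K(\cB_\xi).
\]
If $w\in\cH$, then $\cB_\xi\cap\cA_w=\emptyset$ for all $\xi\in w$. So $(a)$
follows from Claim \ref{conv} with $h=w$.

If $w\notin\cH$, then no $h\in\cH$ contains $w$, and so
$\bigcup_{\xi\in w}\cB_\xi=\cA$. Let $\Delta\subseteq\prod_{\xi\in w}K_\xi$
consist of the constant sequences with value in $\omega$. Let $\bar\infty$ be
the point all of whose coordinates are $\infty$. Finitely many members of $\cA$
never almost cover $\omega$, so $\bar\infty$ is in the closure of $\Delta$.
A sequence from $\Delta$ converging to $\bar\infty$ would give an infinite set
almost disjoint from every member of every $\cB_\xi$, $\xi\in w$. This
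contradicts the maximality of $\cA$, and $(b)$ follows.

\smallskip\noindent
\emph{Part 1).} Let $\cH$ be the family of subsets of $n$ of size less than $n$.
Define $\cB_\xi$ and $K_\xi$ for $\xi<n$ as above. Over the countable set
$n\times\omega$, let
\[
X=K(\{\{\xi\}\times a:\xi<n,\ a\in\cB_\xi\}).
\]
Then $X$ is the union of closed copies of the $K_\xi$, which share only the
point $\infty$. Every neighbourhood of $\infty$ contains all but finitely many
of these copies.

The power $X^n$ contains $\prod_{\xi<n}K_\xi$. Since $n\notin\cH$, the argument
for $(b)$ shows that this product is not Fr\'echet. The witnesses $\Delta$ and
$\bar\infty$ already lie in the $n$-th power of the countable subspace
$(n\times\omega)\cup\{\infty\}$.

Now let $1\le k<n$ and $z=\lim_{\cU}z^m$ in $X^k$, and fix $i<k$. Suppose that
no $K_\xi$ contains $\cU$-almost all $z^m_i$. Then $n=\omega$, and the sets
$\{m:z^m_i\notin\bigcup_{\xi<l}K_\xi\}$, for $l<\omega$, belong to $\cU$. They
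show that $z_i=\infty$ and that $i$ is tame. So for each non-tame $i$ there is
$\xi(i)$ such that $K_{\xi(i)}$ contains $\cU$-almost all $z^m_i$. Being closed,
it also contains $z_i$.

The set $h$ of these $\xi(i)$ has size at most $k$. Hence $h\in\cH$, and
$\cB_{\xi(i)}\cap\cA_h=\emptyset$ for each non-tame $i$. By Claim \ref{conv},
$X^k$ is Fr\'echet, and so are its subspaces.
\end{proof}

\section{Further discussion}

By Theorems \ref{simple}, \ref{other} and \ref{products}, the next claim
completes the proof of Conclusion \ref{main}.

\begin{claim}\label{when}
Assume $\gb<\gs$. Then $\mathrm G$ holds in each of the following cases.
\begin{enumerate}
\item[$(a)$] $\cf([\lambda]^{\aleph_0},\subseteq)<\gs$ for all infinite
$\lambda<\gs$. This is so if $\gs<\aleph_\omega$.
\item[$(b)$] $\aleph_1<\gb$ and $\gs\le\aleph_{\omega_1}$.
\item[$(c)$] There is no inner model with a measurable cardinal.
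\end{enumerate}
\end{claim}

\begin{proof}
In each case we define $\cQ_\gamma\subseteq[\gamma]^{\aleph_0}$ and let
$\cP_\gamma=\bigcup_{\gamma'\le\gamma}\cQ_{\gamma'}$. Let $W$ be as in
\ref{guess}$(b)$. The arguments are standard. For the use of square, compare
\cite{FS}.

$(a)$ Let $\cQ_\gamma$ be cofinal in $[\gamma]^{\aleph_0}$ and of least size.
For infinite $\gamma$ we get
$|\cP_\gamma|\le|\gamma|\cdot\cf([|\gamma|]^{\aleph_0},\subseteq)<\gs$. Given
$W$, take for $\gamma$ the supremum of its first $\omega$ elements.

$(b)$ For every $\gamma<\aleph_{\omega_1}$ there is
$\cQ_\gamma\subseteq[\gamma]^{\aleph_0}$ of size at most $|\gamma|$ such that
each uncountable subset of $\gamma$ meets some member of $\cQ_\gamma$ in an
infinite set. By induction it suffices to check this for uncountable cardinals.
For $\omega_1$ use its infinite proper initial segments. Any larger cardinal
$\lambda<\aleph_{\omega_1}$ has cofinality different from $\omega_1$. So each
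uncountable subset of $\lambda$ has an uncountable bounded part, and
$\bigcup_{\gamma<\lambda}\cQ_\gamma$ works. Given $W$, take for $\gamma$ the
supremum of its first $\omega_1$ elements.

$(c)$ Under this hypothesis, every uncountable set of ordinals is contained in a
set of the same cardinality belonging to the Dodd--Jensen core model \cite{DJ}.
That model satisfies GCH and all $\square_\lambda$ \cite{We}. We use two
standard consequences: $\cf([\lambda]^{\aleph_0},\subseteq)\le\lambda^+$ for all
infinite $\lambda$, and $\square_\lambda$ holds for all singular $\lambda$.

If $\cf(\lambda)>\aleph_0$, then countable subsets of $\lambda$ are bounded, and
so $\cf([\lambda]^{\aleph_0},\subseteq)=\lambda$. Hence $(a)$ applies unless
$\gs=\lambda^+$ for a singular $\lambda$ of countable cofinality.

In that case fix a $\square_\lambda$-sequence $\langle C_\gamma\rangle$ and
cardinals $\lambda_n<\lambda$ increasing to $\lambda$. Write each
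$\beta<\lambda^+$ as $\bigcup_nB_n(\beta)$ with $|B_n(\beta)|\le\lambda_n$. For
limit $\gamma$ with $\operatorname{otp}(C_\gamma)<\lambda$, the sets
\[
A_n(\gamma)=\bigcup\{B_n(\beta):\beta\in C_\gamma\}
\]
have size less than $\lambda$. Let $\cQ_\gamma$ be the union over $n$ of cofinal
subfamilies of $[A_n(\gamma)]^{\aleph_0}$ of least size. For other $\gamma$ let
$\cQ_\gamma=\emptyset$. Then $|\cP_\gamma|\le\lambda<\gs$.

Let $\delta=\sup W$. Its cofinality is uncountable, so
$\operatorname{otp}(C_\delta)<\lambda$. Each $\xi\in W$ lies in some
$B_{n(\xi)}(\beta(\xi))$ with $\beta(\xi)\in C_\delta$. Choose a countably
infinite $v\subseteq W$ on which $n(\xi)$ has a constant value $n$. Choose a
limit point $\gamma<\delta$ of $C_\delta$ above all $\beta(\xi)$, $\xi\in v$.
Then $C_\gamma=C_\delta\cap\gamma$, so $v\subseteq A_n(\gamma)$. Hence some
member of $\cQ_\gamma$ contains $v$.
\end{proof}

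\begin{remark}
1) Conclusion \ref{main}(2) is optimal for countable products, since a factor of
a non-empty Fr\'echet product is Fr\'echet, which forces closure under subsets.
Its simplest non-trivial instance gives compact spaces $K_0,K_1$ such that
$(K_0)^\omega$ and $(K_1)^\omega$ are Fr\'echet while $K_0\times K_1$ is not.

\noindent
2) A negative answer to Problem \ref{prob} requires that $\gb<\gs$, that
$\gs>\aleph_\omega$, and that $\mathrm G$ fails. In particular it yields an
inner model with a measurable cardinal. We do not know whether the spaces exist
in this situation.

\noindent
3) Frames whose only map is the identity show that, for a fully saturated $\cA$,
every set not almost covered by finitely many members meets $\gc$ members in
infinite sets. By the remark on variants of saturation in \cite[\S0]{Sh}, a
saturated MAD family then exists. So removing $\mathrm G$ from Theorem
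\ref{other} would also solve the Erd\H{o}s--Shelah problem studied there.
\end{remark}

\end{document}
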